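\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\rem}{rem}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\Sym}{Sym}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\sw}{\mathsf{w}}
\newcommand{\la}{\lambda}
\newcommand{\QED}{\hfill$\square$\medskip}

\title{A classification of integrable boundary conditions for the nonlinear Schr\"odinger hierarchy}
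\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We classify the boundary conditions on the half-line that are compatible with a higher symmetry, for every equation of the nonlinear Schr\"odinger (NLS) hierarchy. The conditions may be local or involve time reversal, and may contain derivatives of any order. We assume that they are phase invariant, regular at the zero solution, and have a reduced linear part. They then correspond bijectively to pairs of polynomials $(h,g)$ such that the dispersion relation and $g(\la)\overline{g(\bar\la)}$ are polynomials in $h$. Each has infinitely many conserved quantities and multi-soliton solutions. The complex mKdV equation turns out to have an infinite family of local integrable boundary conditions. In contrast, for odd orders $n\ge5$, a local condition that is not overdetermined admits no higher flow and preserves at most six independent integrals of the hierarchy.
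\end{abstract}

\section{Introduction}

A soliton equation on the half-line remains integrable only under special boundary conditions, and it is a basic problem to decide which these are. Sklyanin \cite{Sk} described such conditions by a matrix $K(\la)$, and Habibullin \cite{H91} derived them from B\"acklund transformations. G\"urel, G\"urses and Habibullin \cite{GGH} (see also \cite{AGGH}) introduced a test which needs no ansatz: the boundary condition should be preserved by a higher symmetry of the equation.

For the NLS equation one knows the Robin condition, the dynamical condition of Zambon \cite{Za}, and a family with $K$ matrices of arbitrary degree found by Zhang \cite{Z21}; see also \cite{CCRZ}. For the KdV and real mKdV equations there are conditions based on the threefold symmetry of the dispersion relation \cite{AGGH,H00,F02}. The whole NLS hierarchy was considered by Xia \cite{Xia}, who used reductions of the elementary B\"acklund transformation. For even orders this gave two families of local conditions. For odd orders it gave conditions relating the field at the times $t$ and $-t$. These results are constructions. They do not tell whether other conditions exist, nor whether time reversal is forced on the odd order equations or is a feature of the method.

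We answer both questions. Theorem \ref{main} classifies the local and the time-reversal conditions that pass the symmetry test, for any real polynomial dispersion relation. For the $n$th NLS equation, among the conditions that are not overdetermined, the outcome is as follows.
\begin{itemize}
\item For even $n$ all integrable conditions are local. They are indexed by a polynomial of arbitrary degree and a binary parameter.
\item For odd $n$ the same data index all integrable time-reversal conditions. In both parities, the conditions of \cite{Xia} are those for which the polynomial has degree one.
\item For $n=3$ there is also an infinite family of local conditions.
\item For odd $n\ge5$ there is no local integrable condition.
\end{itemize}
The last statement also holds when integrability means, as in \cite{Xia}, the survival of infinitely many integrals of the hierarchy: at most six can survive (Theorem \ref{nogo}). In addition we construct solutions of the time-reversal problem with an odd number of solitons, a case left open in \cite{Xia}.

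The obstructions come from resonant plane waves, in the spirit of Zakharov and Schulman \cite{ZS} and of the symbolic method \cite{SW}. The construction is a loop group dressing \cite{SeW}, and extends the dressing of a boundary by B\"acklund transformations \cite{AGGH,Za,CCRZ}. Our results are algebraic; we do not study well-posedness or Poisson structures.

Section 2 fixes the setting, and section 3 states the classification. In section 4 we construct the conditions with their conserved quantities and $K$ matrices. In section 5 we prove that the list is complete and bound the number of integrals. Section 6 treats solitons.

\section{The NLS hierarchy and its boundary conditions}

For a Laurent series $f$ in $\la^{-1}$, let $f_+$ be its polynomial part, $f_-=f-f_+$, and $\res f$ the coefficient of $\la^{-1}$. We put $f^*(\la)=\overline{f(\bar\la)}$.

\subsection{Flows and conservation laws}

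We use the normalization of \cite{Xia}, and treat $u$ and $v=\bar u$ as independent. The Riccati equations
\begin{equation}\label{ric}
w^+_x=u+i\la w^++v(w^+)^2,\qquad w^-_x=-v-i\la w^--u(w^-)^2
\end{equation}
have unique solutions $w^\pm=\sum_{j\ge1}w_j^\pm\la^{-j}$. Up to nonlinear terms with fewer derivatives, $w^+_{j+1}=i(-i\partial_x)^ju$ and $w^-_{j+1}=i(i\partial_x)^jv$. Hence the $w_j^\pm$ with $j\le k$ freely generate the polynomials in the derivatives of $u,v$ of order less than $k$. For a polynomial $P(\la)$ put
\[
W=\begin{pmatrix}1&w^-\\ w^+&1\end{pmatrix},\qquad R=\tfrac i2W\sigma_3W^{-1},\qquad V_P=(PR)_+ .
\]
The flows of the hierarchy \cite{AKNS,FNR} are the commuting evolutionary derivations $X_P$ given by
\begin{equation}\label{flow}
X_PW=V_PW-W\left(\tfrac i2P\sigma_3+\Delta_P\right),
\end{equation}
where $\Delta_P=O(\la^{-1})$ is diagonal. For real $P$ they commute with complex conjugation. One has $X_Pu=-iP(-i\partial_x)u+\dots$, and $P=\la^2,\la^3$ give
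\[
iu_t+u_{xx}+2|u|^2u=0,\qquad u_t=u_{xxx}+6|u|^2u_x .
\]
Throughout we study the equation $u_t=X_\Omega u$ on $x>0$, where $\Omega$ is a monic real polynomial of degree $n\ge2$. The $n$th NLS equation is the case $\Omega=\la^n$.

The series $\gamma_P=(\Delta_P)_{11}$ is the flux in the conservation law
\begin{equation}\label{cons}
X_P(-vw^+)=\partial_x\gamma_P .
\end{equation}
For a polynomial $Q$, the integral $H_Q=-\int_0^\infty\res(Qvw^+)\,dx$ of a decaying solution therefore satisfies $dH_Q/dt=-J_Q|_{x=0}$, with $J_Q=\res(Q\gamma_\Omega)$.

We shall need the cubic terms of the flows. Put $u=\zeta_1e^{i\la x}+\zeta_2e^{i\mu x}$ and $v=\zeta_3e^{-i\nu x}$. The coefficient of $\zeta_1\zeta_2\zeta_3e^{i(\la+\mu-\nu)x}$ in $iX_Pu$ is the polynomial
\begin{equation}\label{cubic}
C_P(\la,\mu,\nu)=\frac{2\,\delta P}{(\la-\nu)(\mu-\nu)},\qquad \delta P=P(\la)+P(\mu)-P(\nu)-P(\la+\mu-\nu).
\end{equation}
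Indeed, $[X_P,X_{\la^2}]=0$ gives $C_P\,\delta(\la^2)=C_{\la^2}\,\delta P$, where $C_{\la^2}=-4$ and $\delta(\la^2)=-2(\la-\nu)(\mu-\nu)$.

\subsection{Local and time-reversal boundary conditions}

We treat the two kinds of conditions together, using $m$ copies $u_a$ of the field.
\begin{itemize}
\item \emph{Local case:} $m=1$, $u_1=u$ and $\tau=\Omega$.
\item \emph{Time-reversal case:} $m=2$, $u_1=u(x,t)$, $u_2=u(x,-t)$ and $\tau=(\Omega,-\Omega)$.
\end{itemize}
Let $\cP=\CC[\la]^m$ and $\cF=\CC(\la)^m$. Their elements are functions on $m$ copies of the $\la$-plane. Sums over points and the symbol $\res$ run over all copies. For $P\in\cP$, the derivation $X_P$ acts on $u_a$ as $X_{P_a}$; a single polynomial acts on all copies alike. The time derivative is $D_t=X_\tau$. The quantities $H_Q$ and $J_Q=\res(Q\gamma_\tau)$ are now defined for $Q\in\cP$.

Let $\hat\cA$ be the algebra of formal sums of homogeneous polynomials in the $u_a,v_a$ and their $x$-derivatives at $x=0$. Let $\fm^k$ be the ideal of sums with no terms of degree less than $k$. We give $u_a$ charge $1$ and $v_a$ charge $-1$. For $f\in\cP$ put
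\[
\langle f\rangle^+=\sum_af_a(-i\partial_x)u_a,\qquad \langle f\rangle^-=\sum_af_a(i\partial_x)v_a .
\]
The linear part of $iX_P$ sends $\langle f\rangle^\pm$ to $\pm\langle Pf\rangle^\pm$.

\begin{definition}
A \emph{boundary condition of rank $r$}, $0<r<mn$, is a system $F_1=\dots=F_r=0$. Here the $F_j\in\hat\cA$ have charge one, and their linear parts are $\langle\ell_j\rangle^+$ with $\ell_1,\dots,\ell_r$ linearly independent over $\CC[\tau]$. We identify the system with the closed ideal $\cI$ generated by all $D_t^kF_j$ and $D_t^k\bar F_j$. For $m=2$ we require $\cI$ to be invariant under the exchange $u_1\leftrightarrow u_2$.

The condition \emph{admits a higher flow} if $X_P\cI\subset\cI$ for some polynomial $P$ outside the span of $1$ and $\Omega$. The integral $H_Q$ \emph{survives} if $J_Q-D_tB\in\cI$ for some $B\in\hat\cA$, so that $H_Q+B$ is conserved.
\end{definition}

Thus we assume phase invariance and regularity at $u=0$. There is no restriction on the order of the derivatives or on the form of the nonlinearity.

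The \emph{linear part} of $\cI$ is $M=\sum_j\CC[\tau]\ell_j$. Put $\tilde M=\CC(\tau)M\subset\cF$. We call the condition \emph{reduced} if $M=\tilde M\cap\cP$. This excludes, for example, replacing an equation by its time derivative. For $m=2$ we call it \emph{split} if $\tilde M$ is the direct sum of its two components.

The linearized equation on $x>0$, $t>0$ requires $n/2$ boundary conditions for even $n$. For odd $n$ it requires $(n+1)/2$ or $(n-1)/2$, and the two signs of the leading term give the two values \cite{F08}. The pair $(u_1,u_2)$ therefore requires $n$. Accordingly we call a condition \emph{overdetermined} if $r>\lceil mn/2\rceil$.

Put $\mathbf M=\langle M\rangle^+\oplus\langle M^*\rangle^-$, and let $\mathbf N$ be the space of all linear forms modulo $\mathbf M$. We call an ideal \emph{smooth with linear part $M$} if it is the image of the closed ideal generated by $\mathbf M$ under a continuous automorphism of $\hat\cA$ tangent to the identity. Every boundary condition is smooth: send $\langle\tau^k\ell_j\rangle^+$ to $(iD_t)^kF_j$, do the same for the conjugates, and fix a complement of $\mathbf M$. The following properties of a smooth ideal $\cI$ are clear for the ideal generated by $\mathbf M$, and are preserved by the automorphism.
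\begin{itemize}
\item The lowest homogeneous parts of the elements of $\cI$ span the ideal generated by $\mathbf M$. Hence $(\cI+\fm^k)/(\cI+\fm^{k+1})=\Sym^k\mathbf N$.
\item $\cI\cap\fm^2$ is the closure of $\fm\cI$.
\end{itemize}
In particular, two nested smooth ideals with the same linear part are equal.

\section{Boundary conditions arising from decompositions of the dispersion relation}

\subsection{The classification}

Let $h_1$ be a monic real polynomial of degree $d$ such that $\Omega=\omega(h_1)$ for a polynomial $\omega$. We fix the constant term of $h_1$ by requiring $\omega(z)=z^{n/d}+O(z^{n/d-2})$. Let $g_1$ be a monic complex polynomial.

\begin{definition}
For $m=1$, let $d\ge2$ and put $h=h_1$, $g=g_1$. For $m=2$, let $\omega$ be odd and put $h=(h_1,-h_1)$, $g=(g_1,\varepsilon g_1)$ with $\varepsilon=\pm1$. The pair $(h,g)$ is \emph{admissible} if
\begin{equation}\label{norm}
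gg^*=\rho(h)
\end{equation}
for a polynomial $\rho$, and $g$ is not divisible in $\cP$ by $h-z_0$ for any $z_0\in\CC$.
\end{definition}

In both cases $\tau=\omega(h)$. For $f\in\cF$ define
\begin{equation}\label{pi}
\pi(f)(z)=\sum_{h(\la)=z}\frac{f(\la)}{h'(\la)} .
\end{equation}
This is a rational function of $z$, and $\pi(p(h)f)=p\,\pi(f)$. For $f\in\cP$ it equals the polynomial $\res\big(f/(h-z)\big)$. Put
\[
M_{h,g}=\{f\in\cP:\ \pi(fg)=0\}.
\]
The image of $f\mapsto\pi(fg)$ is an ideal of $\CC[z]$. If it had a zero $z_0$, then $g/(h-z_0)$ would lie in $\cP$. So this map gives an isomorphism
\begin{equation}\label{quot}
\cP/M_{h,g}\cong\CC[z].
\end{equation}
The same holds for $M_{h,g}^*$, with $g^*$ in place of $g$.

\begin{theorem}\label{main}
{\rm(a)} For every admissible pair there is a reduced boundary condition $\cI_{h,g}$ with linear part $M_{h,g}$ and rank $mn-n/d$, which is invariant under all the flows $X_{p(h)}$, $p\in\CC[z]$. Its equations can be taken to be holomorphic algebraic functions of finitely many derivatives near $u=0$. Every $H_Q$ with $\pi(Q)=0$ survives.

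{\rm(b)} Let a boundary condition admit a higher flow, and if $m=2$ let it not be split. Then $\tilde M=\CC(\tau)M_{h,g}$ for a unique admissible pair, so that $r=mn-n/d$. If the condition is reduced, it is $\cI_{h,g}$.

{\rm(c)} A reduced split condition that admits a higher flow is a local condition $\cI_{h,g}$, imposed at $t$ and at $-t$.
\end{theorem}

The inequality $mn-n/d\le\lceil mn/2\rceil$ holds only if $md=2$, or if $m=1$ and $n=d=3$. When $md=2$ we have $\pi(1)=0$, and so $M_{h,g}=g^*\CC[h]$. When $\Omega=\la^n$ we have $h_1=\la^d$.

To list the polynomials $g$, let $\mathcal G$ be the set of monic polynomials $g_0$ whose zeros, counted with multiplicity, are symmetric under $\la\mapsto-\bar\la$, and for which $g_0(\la)$ and $g_0(-\la)$ are coprime. Under this coprimality, $g_0g_0^*$ is even exactly when the zeros have this symmetry.

\subsection{Even order equations}

For even $n$, a time-reversal pair has $n/d$ odd. Then $d$ is even and the condition is overdetermined. This gives the following.

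\begin{corollary}
Let $\Omega=\la^n$ with $n$ even. The reduced conditions that admit a higher flow and are not overdetermined are all local. They are the $\cI_{h,g}$ with $h=\la^2$ and $g=g_0$ or $g=\la g_0$, where $g_0\in\mathcal G$.
\end{corollary}

Their linearizations are $\partial_x^{2j}g^*(-i\partial_x)u=0$, $0\le j<n/2$. For $n=2$, the data $g_0$ and the binary choice are the same as those in Zhang's construction \cite{Z21}. We show in section 4.3 that the two families of \cite{Xia} are $g=\la+i\beta$ and $g=\la(\la+i\beta)$.

\subsection{Odd order equations}

\begin{corollary}
Let $\Omega=\la^n$ with $n$ odd. The reduced conditions that admit a higher flow and are not overdetermined are the following.
\begin{itemize}
\item[\rm(i)] The time-reversal conditions with $h=(\la,-\la)$ and $g=(g_0,\varepsilon g_0)$, where $g_0\in\mathcal G$ and $\varepsilon=\pm1$.
\item[\rm(ii)] For $n=3$ only, the local conditions with $h=\la^3$.
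\end{itemize}
\end{corollary}

The time-reversal conditions of \cite{Xia} are the case $g_0=\la+i\beta$ of (i).

The family (ii) is infinite, and it exists for every cubic $\Omega$, that is, for the Hirota equation. One may take $h=\Omega$ and
\[
g=\prod_{j=1}^N\frac{(h(\la)-h(a_j))(\la-\bar a_j)}{\la-a_j}
\]
with generic complex $a_j$. For $N=0$ the condition is $u=u_x=0$; compare \cite{H00} for the real mKdV equation. For the complex mKdV equation, with $N=1$ and $a_1=i\beta$, $\beta>0$, we shall obtain
\begin{equation}\label{new}
u_x+\sigma u=0,\qquad u_t+\sigma\left(2u_{xx}+4|u|^2u-\beta^2u\right)=0,\qquad \sigma=\sqrt{\beta^2-|u|^2}.
\end{equation}

From the fifth order on, local conditions are excluded in a strong sense.

\begin{theorem}\label{nogo}
Let $\Omega$ have odd degree $n\ge5$. A local boundary condition of rank $r\le(n+1)/2$, reduced or not, admits no higher flow. Moreover, the polynomials $Q$ for which $H_Q$ survives form a space of dimension at most six.
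\end{theorem}

\section{Integrability of the boundary conditions}

\subsection{Uniqueness}

\begin{proposition}\label{rigid}
Let $M=M_{h,g}$ and $P=p(h)$, with $p$ outside the span of $1$ and $\omega$. At most one smooth ideal with linear part $M$ is invariant under both $X_\tau$ and $X_P$. The same holds for $m=2$ if $M$ is the direct sum of two copies of a local $M_{h,g}$.
\end{proposition}

\noindent{\bf Proof.} Let $\cI,\cI'$ be two such ideals. Suppose that $\cI\subset\cI'+\fm^k$, which is true for $k=2$. The projection of $\cI$ to $(\cI'+\fm^k)/(\cI'+\fm^{k+1})$ vanishes on $\cI\cap\fm^2$. It therefore defines a linear map $\theta:\mathbf M\to\Sym^k\mathbf N$. This map commutes with the linear parts $Y_\tau,Y_P$ of $iX_\tau,iX_P$.

Two polynomials in one variable are algebraically dependent. So there is a nonzero polynomial $\Psi$ with $\Psi(Y_\tau,Y_P)=0$ on $\mathbf M$. By \eqref{quot}, the space $\mathbf N^{\otimes k}\supset\Sym^k\mathbf N$ is a direct sum of copies of $\CC[z_1,\dots,z_k]$. On each copy, $Y_\tau$ and $Y_P$ are multiplication by $\sum_j\pm\omega(z_j)$ and $\sum_j\pm p(z_j)$. These two polynomials are algebraically independent. Indeed, their Jacobian in $z_1,z_2$ is $\pm\omega'(z_1)p'(z_2)\pm\omega'(z_2)p'(z_1)$, which is not zero because $\omega'$ and $p'$ are linearly independent.

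Thus $\Psi(Y_\tau,Y_P)$ is injective on $\Sym^k\mathbf N$, and $\theta=0$. So $\cI\subset\cI'+\fm^{k+1}$. By induction and closedness, $\cI\subset\cI'$, and hence $\cI=\cI'$. \QED

\subsection{Construction and conserved quantities}

We now prove Theorem \ref{main}(a). The idea is to parametrize the boundary values by a second copy of the hierarchy, with spectral parameter $z=h(\la)$. Let $s=\deg g_1$ and $e=\deg\rho$, so that $de=2s$.

\medskip\noindent{\it Step 1: the parametrization.} Take independent variables
\[
\sw^\pm(z)=\sum_{j\ge1}\sw_j^\pm z^{-j},\qquad y(z)=\sum_{0\le j<e}y_jz^j .
\]
We give $\sw^+$ charge $1$, and $\sw^-$ and $y$ charge $-1$. Let $\cB$ be the ring of rational functions of these variables that are regular at the origin, and $\hat\cB$ its completion. For $p\in\CC[z]$, define $\mathsf W$, $\mathsf V=\mathsf V_p$, $\mathsf\Delta_p$ and $\mathsf X=\mathsf X_p$ from $\sw^\pm$ as in \eqref{flow}. Extend $\mathsf X$ to $y$ by
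\begin{equation}\label{yflow}
\mathsf Xy\equiv y(\mathsf V_{11}+y\mathsf V_{21})-\mathsf V_{12}-y\mathsf V_{22}\pmod{\rho}.
\end{equation}

We work on one copy of the $\la$-plane at a time and omit its index $a$. Define a polynomial matrix $T(\la)$ by
\begin{equation}\label{T}
T_{j1}=\delta_{j1}-\big(T_{j2}\,\sw^+(h)\big)_+,\qquad T_{j2}=\delta_{j2}\,g+\rem_g\big(T_{j1}\,y(h)\big),
\end{equation}
where $\rem_g$ is the remainder on division by $g$. This is a linear system for the $s$ coefficients of $T_{j2}-\delta_{j2}g$. Its matrix is the identity at the origin, so it has a unique solution over $\cB$.

By \eqref{T}, we have $T=GT_0$ with $G$ polynomial in $\la$ and $T_0=\left(\begin{smallmatrix}1&y(h)\\0&g\end{smallmatrix}\right)$. Since $\deg T_{j1}\le s$, we also have
\begin{equation}\label{S}
S:=T\,\mathsf W(h)\diag(1,g^{-1})=\mathbf I+O(\la^{-1}).
\end{equation}
Taking determinants gives $\det G=1$ and $\det T=g$. Define a homomorphism $\Phi$ from differential polynomials to $\cB$ by
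\[
\Phi(w^+)=S_{21}/S_{11},\qquad \Phi(w^-)=S_{12}/S_{22}
\]
on each copy. It preserves the charge and extends to $\Phi:\hat\cA\to\hat\cB$.

\medskip\noindent{\it Step 2: the flows.} Let $P=p(h)$. In the matrix $(\mathsf XT_0+T_0\mathsf V(h))T_0^{-1}$, the only entry that is not obviously polynomial is
\[
g^{-1}\big[\mathsf Xy+\mathsf V_{12}+y\mathsf V_{22}-y(\mathsf V_{11}+y\mathsf V_{21})\big](h).
\]
It is polynomial by \eqref{yflow} and \eqref{norm}. As $\det G=1$, the matrix $V=(\mathsf XT+T\mathsf V(h))T^{-1}$ is polynomial too. From \eqref{S},
\[
\mathsf XS=VS-S\left(\tfrac i2P\sigma_3+\mathsf\Delta_p(h)\right).
\]
Now $S=\Phi(W)\diag(S_{11},S_{22})$, and so $V=P\Phi(R)+O(\la^{-1})$. Hence $V=\Phi(V_P)$. Comparing the last display with \eqref{flow}, we obtain
\begin{equation}\label{inter}
\mathsf X_p\circ\Phi=\Phi\circ X_{p(h)},\qquad \Phi(\gamma_{p(h)})=(\mathsf\Delta_p)_{11}(h)+\mathsf X_p\log S_{11}.
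\end{equation}
Thus $\cI_{h,g}:=\ker\Phi$ is invariant under all $X_{p(h)}$, and in particular under $D_t$.

\medskip\noindent{\it Step 3: the linear part.} Put $\mathsf q=(\sw^-+y)/\rho=\sum_{j\ge1}\mathsf q_jz^{-j}$. For $J\ge e$, the variables $\mathsf q_1,\dots,\mathsf q_J$ are an invertible linear transform of the $y_j$ and $\sw^-_1,\dots,\sw^-_{J-e}$. Modulo terms of degree at least two, \eqref{T} and \eqref{norm} give
\[
\Phi(w^+)\equiv\big(g\,\sw^+(h)\big)_-,\qquad \Phi(w^-)\equiv g^{-1}\big(\sw^-(h)+\rem_gy(h)\big)=\big(g^*\mathsf q(h)\big)_- .
\]
Since $\langle f\rangle^\pm\equiv-i\res(fw^\pm)$, it follows that
\begin{equation}\label{lin}
\Phi\langle f\rangle^+\equiv-i\res_z\big(\pi(fg)\,\sw^+\big),\qquad \Phi\langle f\rangle^-\equiv-i\res_z\big(\pi(fg^*)\,\mathsf q\big).
\end{equation}
By \eqref{quot}, the linear part of $\Phi$ is onto, and its kernel is $\mathbf M$ for $M=M_{h,g}$.

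Hence $\Phi$ restricts to an isomorphism on the series in a complement of $\mathbf M$. For $\ell\in\mathbf M$, let $\psi(\ell)\in\fm^2$ be the series of this kind with the same image as $\ell$. The differences $\ell-\psi(\ell)$ generate $\ker\Phi$ as a closed ideal. So $\cI_{h,g}$ is smooth with linear part $M_{h,g}$.

The conjugate ideal has the same linear part and is invariant under $X_\tau$ and $X_{\tau^2}$. For $m=2$ the same is true of the ideal obtained by the exchange $u_1\leftrightarrow u_2$. By Proposition \ref{rigid}, both coincide with $\cI_{h,g}$.

Choose a basis $\ell_j$ of $M_{h,g}$ over $\CC[\tau]$, and elements $F_j\in\cI_{h,g}$ of charge one with linear parts $\langle\ell_j\rangle^+$. They generate a smooth ideal inside $\cI_{h,g}$ with the same linear part, hence all of $\cI_{h,g}$. By \eqref{quot}, this boundary condition is reduced and has rank $mn-n/d$.

\medskip\noindent{\it Step 4: convergence.} Let $J$ be large and $k=dJ-s$. We claim that the $\Phi(w_j^\pm)$ with $j\le k$ depend only on the $2J$ variables $\sw_j^+,\mathsf q_j$ with $j\le J$.

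Changing the other variables leaves $T$ fixed. It changes $\sw^+(h)$ by $O(\la^{-dJ-1})$, and hence $S_{11}$ and $S_{21}$ by $O(\la^{-k-1})$. It changes $\sw^-(h)$ by $O(\la^{2s-dJ-1})$. Now $\Phi(w^-)$ is a M\"obius function of $\sw^-(h)$, with determinant $g$ and denominator $g(1+O(\la^{-1}))$. So it also changes by $O(\la^{-k-1})$. This proves the claim.

For $0\le j<J$ there is $f_j\in\cP$ of degree less than $k$ with $\pi(f_jg)=z^j$. Indeed, if $dj+d-1\ge s$, the monomial $\la^{dj+d-1-s}$ on the first copy gives a polynomial $\pi(fg)$ of degree exactly $j$. The finitely many smaller $j$ are covered by \eqref{quot} once $J$ is large.

By \eqref{lin} and the inverse function theorem, our $2J$ variables are holomorphic algebraic functions of the $\Phi\langle f_j\rangle^+$ and $\Phi\langle f_j^*\rangle^-$. So every element of $\cB$ is the image of a holomorphic algebraic function of finitely many derivatives. Subtracting from $\langle\ell_j\rangle^+$ this representative of $\Phi\langle\ell_j\rangle^+$, which lies in $\fm^2$ and has charge one, gives $F_j$ of the required kind.

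\medskip\noindent{\it Step 5: conserved quantities.} Let $\pi(Q)=0$. Then $\res(Qh^{-j})=0$ for all $j\ge1$. Choose $B_Q$ as in Step 4 with $\Phi(B_Q)=\res(Q\log S_{11})$. By \eqref{inter},
\[
\res\big(Q\gamma_{p(h)}\big)-X_{p(h)}B_Q\in\cI_{h,g}\qquad\text{for all }p .
\]
So $H_Q+B_Q$ is conserved by the given equation, and also by all the commuting flows $X_{p(h)}$. This proves Theorem \ref{main}(a). \QED

For $m=1$ and $h=\la^d$, the surviving integrals include those with $Q=\la^{j-1}$, $d\nmid j$.

\subsection{The $K$ matrices and examples}

Let $\Omega=\la^n$ and $V=V_\Omega|_{x=0}$. In the local case put $\la'=e^{2\pi i/d}\la$. By Step 2, the polynomial matrix
\[
K(\la)=T(\la)\adj T(\la')=S(\la)\diag\big(g(\la'),g(\la)\big)S(\la')^{-1}
\]
has degree $s$ and satisfies $K_t=V(\la)K-KV(\la')$. For $d=2$ this is Sklyanin's equation.

In the time-reversal case with $d=1$, let $T^{(a)},S^{(a)}$ be the matrices of the $a$th copy. Then
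\[
K(\la)=T^{(1)}(\la)\adj T^{(2)}(-\la)=S^{(1)}(\la)\diag\big(\varepsilon g_0(-\la),g_0(\la)\big)S^{(2)}(-\la)^{-1}
\]
satisfies $K_t=V(t,\la)K+KV(-t,-\la)$.

Take $g_0=\la+i\beta$ with $\beta>0$, and $md=2$. Then $K$ has degree one, after division by $\la$ in the case $g=\la g_0$, where $K(0)=0$. Its off-diagonal entries follow from $w_1^+=iu$ and $w_1^-=iv$, and its diagonal entries from $\det K$. The results are the three $K$ matrices of \cite[section 4]{Xia}. So the equations of \cite{Xia} lie in $\cI_{h,g}$. Their linear parts generate $g^*\CC[h]$, so they generate $\cI_{h,g}$.

Finally we derive \eqref{new}. Put $a=i\beta$. Then $h=\la^3$, $g=\la^3+2a\la^2+2a^2\la+a^3$ and $\rho=z^2+\beta^6$. With $q=\sw_1^+$, the solution of \eqref{T} is
\[
T=\begin{pmatrix}1&Y\\-q&g-qY\end{pmatrix},\qquad Y=y_0-y_1(2a\la^2+2a^2\la+a^3).
\]
The first coefficients of $\Phi(w^\pm)$ give $u=2\beta q(1+qy_1)$ and $v=-2\beta y_1$. Hence $\sigma=\beta(1+2qy_1)$. The next two coefficients of $\Phi(w^-)=Y/(g-qY)+O(\la^{-6})$ are
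\[
w_2^-=\sigma v,\qquad w_3^-=y_0-\tfrac i2\beta^2v+iuv^2 .
\]
By \eqref{ric}, these equal $-v_x$ and $-iv_{xx}-iuv^2$. Equation \eqref{yflow} with $p=z$ gives $\partial_ty_1=i\sigma y_0/\beta$, that is, $v_t=-2i\sigma y_0$. Eliminating $y_0$ and conjugating, we obtain \eqref{new}. These two equations are reduced and of rank two, so they generate $\cI_{h,g}$. The first conserved quantity is $\int_0^\infty|u|^2dx+\sigma|_{x=0}$.

\section{Completeness of the list}

\subsection{Conditions that admit a higher flow}

We prove parts (b) and (c) of Theorem \ref{main}. Let $X_P\cI\subset\cI$. Taking linear parts gives $PM\subset M$. So $P$ belongs to
\[
E=\{\varphi\in\cF:\ \varphi\tilde M\subset\tilde M\},
\]
which is a finite-dimensional algebra over $\CC(\tau)$. If $E$ is not a field, then $m=2$ and $E$ contains an element with exactly one nonzero component. It then contains $(1,0)$, and the condition is split. We assume first that $E$ is a field.

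\medskip\noindent{\it The polynomial $h$.} By L\"uroth's theorem, the first component of $E$ is a field $\CC(h_1)$, and we may take $h_1(\infty)=\infty$. Then $\Omega=\omega(h_1)$, and both $\omega$ and $h_1$ are polynomials because $\Omega$ has no finite pole. After an affine change, $h_1$ is monic of degree $d$ and $\omega=z^{n/d}+O(z^{n/d-2})$. Then $h_1=(\Omega^{d/n})_+$, so $h_1$ and $\omega$ are real. If $m=1$ then $d\ge2$, since $0<r<n$.

If $m=2$, let $h=(h_1,h_2)\in E$. From $\omega(h_2)=-\Omega$ we see that $h_2$ is a polynomial of degree $d$, different from $h_1$. The exchange of the two copies preserves $E$. It therefore acts on $h$ as a nontrivial affine involution, and $h_2=c-h_1$. Then $\omega(c-z)=-\omega(z)$. The zeros of $\omega$ sum to zero, so $c=0$ and $\omega$ is odd.

In both cases $E=\CC(h)$ and $E\cap\cP=\CC[h]$. In particular $P=p(h)$, and $p'$ and $\omega'$ are linearly independent. The pairing $\pi(f\xi)$ on $\cF$ is a nondegenerate trace form over $E$. Let $L\ne0$ be the orthogonal complement of $\tilde M$ for this pairing.

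\begin{lemma}\label{key}
If $\eta,\chi\in L$, then $\eta\chi^*\in E$.
\end{lemma}

\noindent{\bf Proof.} We may assume that $\eta,\chi\in\cP$. Let also $\xi\in L\cap\cP$, and let $z\ne z'$ be regular values of $h$. Consider the substitution
\[
u=\zeta_1\sum_{h(\la)=z}\xi_\la e^{i\la x}+\zeta_2\sum_{h(\mu)=z'}\eta_\mu e^{i\mu x},\qquad v=\zeta_3\sum_{h(\nu)=z'}\chi_\nu e^{-i\nu x},
\]
where $\xi_\la=\xi(\la)/h'(\la)$, $\eta_\mu=\eta(\mu)/h'(\mu)$ and $\chi_\nu=\chi^*(\nu)/h'(\nu)$. A point of the $a$th plane contributes to $u_a$ or $v_a$. At $x=0$ this substitution annihilates $\mathbf M$.

For $f\in M$ choose $F(f)\in\cI$ of charge one with linear part $\langle f\rangle^+$, depending linearly on $f$. Let $\vartheta(f)$ be the coefficient of $\zeta_1\zeta_2\zeta_3$ in $F(f)$ after the substitution.

Let $Z=q(h)$ be $\tau$ or $P$. The element $iX_ZF(f)-F(Zf)$ of $\cI$ begins in degree three. Its cubic part therefore lies in the ideal generated by $\mathbf M$, and is annihilated by the substitution. The linear part of $iX_Z$ multiplies the coefficient of $\zeta_1\zeta_2\zeta_3$ by $q(z)+q(z')-q(z')=q(z)$. Hence
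\begin{equation}\label{theta}
\vartheta\big((Z-q(z))f\big)=\kappa_Z(f):=\sum_{\la,\mu,\nu}\xi_\la\eta_\mu\chi_\nu\,C_Z(\la,\mu,\nu)\,f(\la+\mu-\nu),
\end{equation}
where the three points lie in the same plane.

Now take $f$ with $\CC[h]f\subset M$. Such $f$ span $\tilde M$. Indeed, $\CC[h]M$ is a finitely generated $\CC[\tau]$-module inside $\tilde M$, so a nonzero polynomial in $\tau$ carries it into $M$. Put
\[
\tau_z=\frac{\tau-\omega(z)}{h-z},\qquad P_z=\frac{P-p(z)}{h-z}.
\]
These belong to $\CC[h]$, and
\begin{equation}\label{sy}
(P-p(z))\tau_z=(\tau-\omega(z))P_z .
\end{equation}
So \eqref{theta} gives $\kappa_P(\tau_zf)=\kappa_\tau(P_zf)$.

For $\mu\ne\nu$, the numerator $\delta Z$ in \eqref{cubic} is $q(z)-Z(\la+\mu-\nu)$. By \eqref{sy}, the terms with $\mu\ne\nu$ are equal on the two sides. For $\mu=\nu$ we have
\[
C_Z(\la,\mu,\mu)=2\,\frac{q'(z')h'(\mu)-q'(z)h'(\la)}{\la-\mu},\qquad \tau_z(\la)=\omega'(z),\qquad P_z(\la)=p'(z).
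\]
What remains is therefore
\[
\big[\omega'(z)p'(z')-p'(z)\omega'(z')\big]\,\pi(\xi f\varphi)(z)=0,\qquad
\varphi(\la)=\sum_{h(\mu)=z'}\frac{\eta(\mu)\chi^*(\mu)}{h'(\mu)(\la-\mu)},
\]
where $\mu$ runs over the plane that contains $\la$.

Fix a generic $z'$. The bracket is then a nonzero polynomial in $z$, so $\pi(\xi f\varphi)=0$ identically. As $\xi$ and $f$ span $L$ and $\tilde M$, we get $\varphi\in E$. Hence $(h-z')\varphi\in E\cap\cP=\CC[h]$. Its components have degree less than $d$, so it is a constant. Its value at a point $\mu$ of the fibre $h=z'$ is $\eta(\mu)\chi^*(\mu)$. Thus $\eta\chi^*$ is constant on generic fibres of $h$, and so it is a rational function of $h$. \QED

For $0\ne\chi\in L$, the element $\chi\chi^*$ of the field $E$ is nonzero, so $\chi^*$ is invertible. By Lemma \ref{key}, $L=E/\chi^*$ is one-dimensional over $E$. Up to a constant factor, it has a unique generator $g\in\cP$ that is not divisible by any $h-z_0$. We take $g_1$ monic. The lemma gives \eqref{norm}. For $m=2$ the exchange preserves $L$, so $g=(g_1,\pm g_1)$.

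Thus $(h,g)$ is admissible and $\tilde M=\CC(\tau)M_{h,g}$. The pair is unique, because $\tilde M$ determines $E$ and $L$. If the condition is reduced, then $M=M_{h,g}$, and Proposition \ref{rigid} gives $\cI=\cI_{h,g}$. This proves (b).

In the split case, $\tilde M=\tilde M_1\oplus\tilde M_1$ by the exchange symmetry. Repeat the argument for $\tilde M_1$, with $f$ and all the waves supported on the first copy. It shows that $\tilde M_1=\CC(\Omega)M_{h,g}$ for a local admissible pair, with $P\in\CC[h]$. The second statement of Proposition \ref{rigid} now gives (c). \QED

\subsection{Conserved quantities of local conditions of odd order}

We prove Theorem \ref{nogo}. Write $n=2l+1$ with $l\ge2$. If the condition admitted a higher flow, Theorem \ref{main}(b) would give $r=n-n/d\ge2n/3>(n+1)/2$. This proves the first statement.

For the second, let $\mathbb K=\CC(\Omega)$, and define $\pi$ by \eqref{pi} with $h=\Omega$. Let $L$ be the orthogonal complement of $\tilde M$, so that $\dim_{\mathbb K}L=n-r\ge l$. For subsets $A,B$ of $\CC(\la)$, we write $AB$ for the $\mathbb K$-span of the products. Let $\cQ$ be the complex vector space of all $Q$ for which $H_Q$ survives. We suppose that $\dim_\CC\cQ\ge7$.

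\medskip\noindent{\it Step 1: test solutions.} Fix generic $z\ne z'$ and polynomials $g_1,\dots,g_4\in L$. Let $\mathcal R=\CC[\zeta_1,\dots,\zeta_4]/(\zeta_1^2,\dots,\zeta_4^2)$. Give $\zeta_1,\dots,\zeta_4$ the charges $1,1,-1,-1$, and let $i\partial_t$ be the derivation that multiplies them by $z,z',-z,-z'$.

The $D_t^k\langle\la^j\rangle^\pm$ with $k\ge0$ and $0\le j<n$ are free generators of $\hat\cA$. So any nilpotent values of the $\langle\la^j\rangle^\pm$, $j<n$, define a homomorphism $\hat\cA\to\mathcal R$ that carries $D_t$ to $\partial_t$. We choose values of the correct charge with linear terms
\[
\langle f\rangle^+\mapsto\zeta_1\pi(fg_1)(z)+\zeta_2\pi(fg_2)(z'),\qquad
\langle f\rangle^-\mapsto\zeta_3\pi(fg_3^*)(z)+\zeta_4\pi(fg_4^*)(z').
\]
The image of $F_j$ is then a combination of $\zeta_1\zeta_2\zeta_4$ and $\zeta_1\zeta_2\zeta_3$, which have the frequencies $z$ and $z'$. The remainders of $\ell_1,\dots,\ell_r$ modulo $\Omega-z$ are linearly independent, and so are those modulo $\Omega-z'$. We can therefore choose the cubic terms of the $\langle\la^j\rangle^+$ so that all $F_j$ map to zero. The $\bar F_j$ are treated in the same way.

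The resulting homomorphism annihilates $\cI$. We use subscripts for the coefficients of the monomials in the $\zeta_j$, and write $\gamma=\gamma_\Omega$. For $Q\in\cQ$, the image of $J_Q$ is a time derivative. Its terms of frequency zero vanish, so
\begin{equation}\label{avg}
\res(Q\gamma_{13})=0,\qquad \res(Q\gamma_{1234})=0 .
\end{equation}

\medskip\noindent{\it Step 2: the quadratic terms.} By \eqref{cons}, the quadratic part of $\gamma$ on the waves $u=e^{i\mu x}$, $v=e^{-i\nu x}$ is
\[
\frac{i}{\la-\mu}\cdot\frac{\Omega(\mu)-\Omega(\nu)}{\mu-\nu}.
\]
On a single fibre of $\Omega$, only the terms with $\mu=\nu$ remain. Hence
\begin{equation}\label{g13}
\gamma_{13}=i\sum_{\Omega(\mu)=z}\frac{g_1(\mu)g_3^*(\mu)}{\Omega'(\mu)(\la-\mu)},\qquad
\gamma_{24}=i\sum_{\Omega(\nu)=z'}\frac{g_2(\nu)g_4^*(\nu)}{\Omega'(\nu)(\la-\nu)}.
\end{equation}
The first equation in \eqref{avg} now says that $\cQ L$ is orthogonal to $L^*$. So
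\[
l\le\dim L\le\dim\cQ L\le n-\dim L\le l+1 .
\]
It follows that $\dim L=l$, and that $\dim\cQ L$ is $l$ or $l+1$.

We use the linear Kneser theorem of Hou, Leung and Xiang \cite{HLX}. It states that nonzero finite-dimensional subspaces $A,B$ of a separable field extension satisfy
\[
\dim AB\ge\dim A+\dim B-\dim\{\varphi:\varphi AB\subset AB\}.
\]
The stabilizer of $\cQ L$ is a field whose degree over $\mathbb K$ divides both $n$ and $\dim\cQ L$. These two numbers are coprime, so the stabilizer is $\mathbb K$. The theorem then shows that $\cQ$ spans a $\mathbb K$-space of dimension at most two.

\medskip\noindent{\it Step 3: the quartic terms.} Write $(V_\Omega)_{11}=\frac i2\Omega+A$, $(V_\Omega)_{12}=B$, $(V_\Omega)_{21}=C$ and $w=w^+$. Here $A,B,C$ are polynomials in $\la$ of charges $0,-1,1$ that vanish at $u=v=0$. Equation \eqref{flow} gives
\begin{equation}\label{tric}
w_t+i\Omega w=C-2Aw-Bw^2,\qquad \gamma=A+Bw .
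\end{equation}
Taking coefficients in $\mathcal R$, we find $i(\Omega-z)w_1=C_1$, $i(\Omega-z')w_2=C_2$, and
\begin{align*}
i(\Omega-z)w_{124}&=C_{124}-2A_{14}w_2-2\gamma_{24}w_1,\\
i(\Omega-z')w_{123}&=C_{123}-2A_{23}w_1-2\gamma_{13}w_2,\\
\gamma_{1234}&=A_{1234}+B_{234}w_1+B_{134}w_2+B_3w_{124}+B_4w_{123}.
\end{align*}
Since $B_3w_1=\gamma_{13}-A_{13}$, these equations give
\begin{equation}\label{g1234}
\gamma_{1234}=\frac{2i\,\gamma_{13}\gamma_{24}}{\Omega-z}+\frac{\text{a polynomial in }\la}{(\Omega-z)(\Omega-z')^2}.
\end{equation}

\medskip\noindent{\it Step 4: a suitable integral.} Fix a generic $z'$. The polynomials in the $\mathbb K$-span of $\cQ$ form a free $\CC[\Omega]$-module of rank at most two. Divisibility by $(\Omega-z')^2$ therefore imposes at most four linear conditions on $\cQ$. So $\cQ$ contains three $\CC$-independent polynomials $Q_j$ divisible by $(\Omega-z')^2$.

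The $Q_j$ are dependent over $\mathbb K$. Take a relation $\sum a_j(\Omega)Q_j=0$ with the fewest terms, and with one coefficient equal to $1$. Some $a_j$ is not constant, so by minimality
\[
Q_0=\sum a_j'(\Omega)Q_j\ne0 .
\]
For generic $z$, the polynomial $Q=\sum a_j(z)Q_j\in\cQ$ is divisible by $(\Omega-z)(\Omega-z')^2$. On the fibre $\Omega=z$ we have $Q/(\Omega-z)=-Q_0$. Combining \eqref{avg}, \eqref{g13} and \eqref{g1234}, we obtain
\begin{equation}\label{cauchy}
\sum_{\Omega(\mu)=z}\ \sum_{\Omega(\nu)=z'}\frac{Q_0(\mu)\,(g_1g_3^*)(\mu)\,(g_2g_4^*)(\nu)}{\Omega'(\mu)\,\Omega'(\nu)\,(\mu-\nu)}=0 .
\end{equation}

\medskip\noindent{\it Step 5: the contradiction.} Let the $g_j$ run through a fixed polynomial basis of $L$. On each of the two generic fibres, the products in \eqref{cauchy} span a subspace of $\CC^n$ of dimension $\dim LL^*$. The Cauchy matrix $(1/(\mu-\nu))$ is invertible, and $Q_0(\mu)\ne0$ for generic $z$. So \eqref{cauchy} says that these two subspaces are orthogonal for a nondegenerate bilinear form. Hence $2\dim LL^*\le n$, which forces $\dim LL^*=l$.

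Then $Lg^*=LL^*$ for every nonzero $g\in L$. So the $l$-dimensional space $L^*/g^*$ is contained in the stabilizer of $L$. But the degree of this stabilizer divides both $l$ and $n=2l+1$, so it equals one. Thus $l=1$, contrary to $n\ge5$. \QED

\begin{remark}
The bound six cannot be lowered below four. Take $\Omega=\la^n$ and the condition $u=u_x=\dots=\partial_x^lu=0$. Then $A=0$, and $B,C$ have degree at most $l-1$. By \eqref{tric}, the quadratic part of $\gamma$ contains only the powers $\la^{j-nk}$ with $0\le j\le n-3$, and the remaining part is $O(\la^{-n-6})$. So $H_Q$ survives for $Q=1,\la,\la^n,\la^{n+1}$.
\end{remark}

\section{Dressing the boundaries}

We extend the boundary dressing of \cite{Z19,Xia} to all admissible pairs. Recall the soliton solutions of the flow $X_\Omega$ \cite{MS}. Take data $(\la_j,c_j)$, $1\le j\le N$, with distinct $\la_j$ and $\la_j\ne\bar\la_k$ for all $j,k$. Put $\phi_j=c_je^{i\la_jx-i\Omega(\la_j)t}$. There is a unique monic matrix polynomial $D$ of degree $N$ with
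\[
D(\la_j)(1,\phi_j)^T=0,\qquad D(\bar\la_j)(-\bar\phi_j,1)^T=0 .
\]
The solution is given by $w^+=D_{21}/D_{11}$ and $w^-=D_{12}/D_{22}$. It is real analytic in the $c_j$, and $|u|\le\sum_j|\im\la_j|$, since each Darboux step changes $u$ by at most $|\im\la_j|$. It is unchanged if a datum $(\la_j,c_j)$ with $c_j\ne0$ is replaced by $(\bar\la_j,-1/\bar c_j)$.

\begin{proposition}\label{sol}
Let $(h,g)$ be admissible. Let $z_1,\dots,z_N$ be distinct regular values of $h$ with $z_j\ne\bar z_k$ for all $j,k$ and $\rho(z_j)\ne0$, and let $\kappa\in\CC^N$. Let $u_a$ be the soliton solution of the flow $\tau_a$ with the data
\[
(\la,\kappa_jg_a(\la)),\qquad h_a(\la)=z_j,\quad 1\le j\le N .
\]
Let $F\in\cI_{h,g}$ be a polynomial in finitely many derivatives. More generally, let $F$ be a convergent series whose value on this family at $x=t=0$ continues real analytically to all $\kappa\in\CC^N$. Then $F=0$ at $x=0$ for all $\kappa$ and $t$.
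\end{proposition}

\noindent{\bf Proof.} Time evolution multiplies $\kappa_j$ by $e^{-i\omega(z_j)t}$, so we may take $t=0$. By analyticity we may take $\kappa$ small. There is then a monic matrix polynomial $\mathsf D(z)$ of degree $N$, close to $\diag\big(\prod(z-z_j),\prod(z-\bar z_j)\big)$, with
\[
\mathsf D(z_j)(1,\kappa_j)^T=0,\qquad \mathsf D(\bar z_j)(-\bar\kappa_j\rho(\bar z_j),1)^T=0 .
\]
Put $\sw^+=\mathsf D_{21}/\mathsf D_{11}$, $\sw^-=\mathsf D_{12}/\mathsf D_{22}$ and $y\equiv-\mathsf D_{12}/\mathsf D_{22}\pmod\rho$. On each copy, the second column of $T_0\mathsf D(h)$ is divisible by $g$. Hence
\[
T\,\mathsf D(h)\diag(1,g^{-1})=S\diag\big(\mathsf D_{11}(h),\mathsf D_{22}(h)\big)
\]
is a polynomial of degree $Nd$ with leading coefficient $\pm\mathbf I$. It annihilates $(1,\kappa_jg)^T$ on the fibre $h=z_j$. By \eqref{norm}, it annihilates $(-\bar\kappa_jg^*,1)^T$ on the fibre $h=\bar z_j$. So it equals $\pm D$ at $x=t=0$. The boundary values of the soliton solution are therefore the values of $\Phi$ at a point near the origin, and $F$ vanishes on them. \QED

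\noindent{\it Fission at a local boundary.} For the complex mKdV equation take $h=\la^3$, $N=1$, $\kappa_1\ne0$ and $\im z_1<0$. One cube root of $z_1$ lies in the upper half-plane and two lie in the lower one. The soliton attached to a root $\la$ has velocity $\im z_1/\im\la$ and amplitude $|\im\la|$. Thus one soliton travels towards the boundary and two travel away from it. The three roots sum to zero, so the two outgoing amplitudes add up to the incoming one.

\medskip\noindent{\it Odd numbers of solitons with time reversal.} Take $h=(\la,-\la)$. Proposition \ref{sol} gives a solution of the time-reversal problem when $u_1$ and $u_2$ have equivalent data, because then $u_2(x,t)=u_1(x,-t)$. This holds if the $(z_j,\kappa_j)$ consist of pairs $(z,\kappa),(-z,\varepsilon\kappa)$, as in \cite{Xia}, together with single points
\begin{equation}\label{single}
z=i\eta,\qquad \eta>0,\qquad |\kappa|^2\rho(i\eta)=-\varepsilon .
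\end{equation}
Indeed, \eqref{single} says that $(-i\eta,\varepsilon\kappa g_0(-i\eta))$ is the equivalent form of the datum $(i\eta,\kappa g_0(i\eta))$.

For the conditions of \cite{Xia} we have $\rho(i\eta)=\beta^2-\eta^2$. So \eqref{single} can be solved for $\eta>\beta$ if $\varepsilon=1$, and for $\eta<\beta$ if $\varepsilon=-1$. These conditions contain the root $\sqrt{\beta^2-|u_1-\varepsilon u_2|^2}$, which in general must be continued analytically and may change sign. For $\varepsilon=-1$, take any distinct $\eta_1,\dots,\eta_N>0$ with $2\sum_j\eta_j<\beta$. Then $|u_1+u_2|<\beta$ for all $\kappa$, so the positive root is real analytic on the whole family. For every $N$, odd or even, and every odd order $n$, we thus obtain $N$-soliton solutions that satisfy the time-reversal conditions of \cite{Xia} with the positive root at all times.

\end{document}
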